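# A Short Proof of the Criterion for Positive Rate in the Source Model Key Agreement Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gohari, Günlü, and Kramer characterized the finite sources with positive secret-key (SK) capacity in two ways: by an inequality for the Rényi divergence of order 1/2, and by the existence of one approximately secret bit. A short proof of their theorem is given. A count of types replaces the hypothesis testing analysis, and subadditivity of entropy replaces the theorem that weak secrecy implies strong secrecy. The proof covers protocols with private randomness, and it raises the tolerable total variation distance of the bit from $(3-\sqrt5)/8\approx 0.095$ to $1/3$. Their bounds for erasure sources are recovered as a corollary.

## I. Introduction

In the source model [1], [2], a pmf $p_{XYZ}$ on finite alphabets is sampled $n$ times independently. Alice receives $X^n$, Bob receives $Y^n$, and the eavesdropper Eve receives $Z^n$. In a *protocol*, Alice and Bob take turns sending public messages $\mathbf F=(F_1,\dots,F_k)$, starting with Alice. They then output keys $K_A$ and $K_B$ in a finite set $\mathcal K$. Each message or key is drawn from a conditional pmf given its owner's observation and the preceding messages, so private randomness is allowed.

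The protocol is an $(n,\delta)$ *code* if
$$
\mathbb P[K_A\ne K_B]\le\delta,\qquad H(K_A)\ge\log|\mathcal K|-n\delta,\qquad I(K_A;Z^n\mathbf F)\le n\delta. \tag{1}
$$
A rate $R$ is achievable if for every $\delta>0$ some $(n,\delta)$ code has $H(K_A)\ge nR$. The SK capacity $S(X;Y\|Z)$ is the supremum of the achievable rates. The subject of this paper is the theorem of Gohari, Günlü, and Kramer [3, Theorem 4] that describes when $S(X;Y\|Z)>0$.

### A. Overview of the Main Results

We prove that theorem with a better constant. We keep the swapping protocol of [3] and its cycle of three implications, and give a new argument for each implication.

1. **From the divergence inequality to a positive rate.** The proof in [3] bounds Eve's equivocation by the error probability of a test [4]. It evaluates that probability with Chernoff's theorem and then optimizes over the Rényi order. We observe that Eve has no information about the agreed bit when the two halves of her observation have the same type. The Cauchy–Schwarz inequality shows that this happens often enough.

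2. **From a positive rate to one secret bit.** Here [3] invokes the equivalence of weak and strong secrecy [5]. We show that one binary digit of the weakly secret key is already almost secret.

3. **From one secret bit to the divergence inequality.** Here [3] selects a transcript and estimates its conditional pmfs by a chain of triangle inequalities. We sum a single inequality over all transcripts, which also gives the constant $1/3$.

The third step is carried out in [3] for deterministic protocols, following an informal remark that private randomness can be distilled from the source. A short lemma below treats randomized protocols rigorously. The only coding theorem in our proof is the textbook one-way bound (3), which [3] also needs.

Section II fixes notation and reviews earlier work. Section III states the results, and Section IV proves them.

## II. Preliminaries

### A. Notation and Definitions

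Logarithms are to base two, and $h$ is the binary entropy function. For pmfs $p$ and $q$ we write
$$
D_{\frac12}(p\|q)=-2\log\sum_w\sqrt{p(w)q(w)},\qquad \|p-q\|_{TV}=1-\sum_w\min\{p(w),q(w)\}.
$$
We use Pinsker's inequality in the weak form $\|p-q\|_{TV}\le\sqrt{D(p\|q)}$ [6, Lemma 11.6.1].

A *type class* in $\mathcal W^m$ is the set of all rearrangements of one sequence. The type classes partition $\mathcal W^m$, and there are at most $(m+1)^{|\mathcal W|}$ of them. For a function $g$ on $\mathcal W$, the function $g^{\otimes m}(w_1,\dots,w_m)=\prod_i g(w_i)$ is constant on each type class.

**Definition 1** ([3]). Let $q(i,j)=\frac12\mathbb 1[i=j]$ on $\{1,2\}^2$. Then $\Delta(X;Y\|Z)$ is the infimum of
$$
\big\|p_{K_AK_BZ^n\mathbf F}-q\cdot p_{Z^n\mathbf F}\big\|_{TV} \tag{2}
$$
over all $n$ and all protocols with $\mathcal K=\{1,2\}$.

**Definition 2.** A *quadruple* of length $n$ consists of functions $a_1,a_2:\mathcal X^n\to[0,\infty)$ and $b_1,b_2:\mathcal Y^n\to[0,\infty)$. For $z\in\mathcal Z^n$, put
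$$
p_{ij}(z)=\mathbb E\big[a_i(X^n)\,b_j(Y^n)\,\mathbb 1[Z^n=z]\big],\qquad P_{ij}=\sum_z p_{ij}(z),
$$
$$
\beta=\sum_z\sqrt{p_{11}(z)\,p_{22}(z)},\qquad \gamma=\sqrt{P_{12}P_{21}}.
$$
Sets $\mathcal A_1,\mathcal A_2\subset\mathcal X^n$ and $\mathcal B_1,\mathcal B_2\subset\mathcal Y^n$ define a quadruple through their indicator functions. In that case $P_{ij}=\mathbb P[X^n\in\mathcal A_i,\,Y^n\in\mathcal B_j]$.

### B. SK Capacity Bounds

Every finite source satisfies the one-way bound [1], [2]
$$
S(X;Y\|Z)\ge H(X|Z)-H(X|Y). \tag{3}
$$
For the corollary on erasure sources, we also use the intrinsic information bound [1], [7]:
$$
S(X;Y\|Z)\le I(X;Y|J)\quad\text{whenever } XY\to Z\to J \text{ is a Markov chain}. \tag{4}
$$

### C. Conditions for a Positive SK Capacity

Maurer [2] introduced advantage distillation by repetition. Orlitsky and Wigderson [8] characterized positive capacity by an entropic advantage on a rectangle, using the product structure of transcripts that we also use below. The criterion of [3] replaces their entropies by a Rényi divergence. Pauwels, Gisin, and Renner [9] recently applied it to show that long-standing candidates for bound information have positive capacity. We know of no proof of the full equivalence other than the one in [3].

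Repetition protocols have also been analyzed against a quantum eavesdropper. Tan, Lim, and Renner [10] bound the equivocation directly by a fidelity, but this loses a factor of two in the exponent. The sharp conditions in [11], [12] rest on hypothesis testing. The idea of isolating an event on which Eve is completely ignorant appears in the work of Holenstein and Renner [13] and Jones and Masanes [14]. Our contribution to this step is the choice of an event that achieves the full exponent.

On the converse side, fidelity inequalities have recently been used to keep particular families of quantum states at a constant distance from a secret bit [15]–[17]. Our summation over transcripts is of the same kind. Lemma 1 uses the standard tensor power trick, which is applied to a related inequality for four operators in [18].

## III. Main Results

### A. General Sources

**Theorem 1.** For every finite source $p_{XYZ}$, the following are equivalent.

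(i) $S(X;Y\|Z)>0$.

(ii) For some $n$, there are disjoint non-empty sets $\mathcal A_1,\mathcal A_2\subset\mathcal X^n$ and disjoint non-empty sets $\mathcal B_1,\mathcal B_2\subset\mathcal Y^n$ such that
$$
D_{\frac12}\Big(p_{Z^n}(\cdot\,|X^n\in\mathcal A_1,Y^n\in\mathcal B_1)\,\Big\|\,p_{Z^n}(\cdot\,|X^n\in\mathcal A_2,Y^n\in\mathcal B_2)\Big)<\log\frac{P_{11}P_{22}}{P_{12}P_{21}}. \tag{5}
$$

(iii) $\Delta(X;Y\|Z)=0$.

(iv) $\Delta(X;Y\|Z)<1/3$.

In (5) it is understood that $P_{11}P_{22}>0$, and the right side is $+\infty$ if $P_{12}P_{21}=0$. The left side equals $\log(P_{11}P_{22}/\beta^2)$. Hence, as noted in [3], condition (5) says exactly that
$$
\beta>\gamma. \tag{6}
$$

**Remark 1.** The fourth condition in [3, Theorem 4] is $\Delta(X;Y\|Z)<(3-\sqrt5)/8$. It follows from (iii) and implies (iv), so Theorem 1 contains that theorem.

**Remark 2.** The best constant in (iv) is asked for in [3, Remark 2]. We do not determine it, but it lies in $[1/3,\sqrt2-1]$. For the upper bound, let Alice and Bob ignore the source and independently output $1$ with probability $1/\sqrt2$. Then (2) equals $\sqrt2-1\approx0.414$ for every source.

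### B. Erasure Sources

In an erasure source, $Z=\mathtt e$ with probability $\epsilon$, independently of $(X,Y)$, and $Z=(X,Y)$ otherwise. Write $p=p_{XY}$ and assume that its marginals are positive. To distinct $x_1,\dots,x_k$ and distinct $y_1,\dots,y_k$, with $y_0=y_k$, assign the value
$$
\Bigg(\prod_{i=1}^k\frac{p(x_i,y_i)}{p(x_i,y_{i-1})}\Bigg)^{1/k}, \tag{7}
$$
omitting choices with a zero denominator. Let $\epsilon_1$ be the least such value, and let $\epsilon_2$ be the least value with $k\le2$.

**Corollary 1** ([3, Theorem 5]). An erasure source has $S(X;Y\|Z)=0$ if $\epsilon\le\epsilon_1$, and $S(X;Y\|Z)>0$ if $\epsilon>\epsilon_2$. If $X$ or $Y$ is binary, then $\epsilon_1=\epsilon_2$. If $p$ has a zero entry, then $\epsilon_1=\epsilon_2=0$.

## IV. Proofs

### A. Proof of Theorem 1

Since (iii) trivially implies (iv), three implications remain.

#### 1) (ii) implies (i)

Take sets with $\beta>\gamma$ and an integer $m\ge1$. Alice and Bob apply the swapping protocol of [3] to $2m$ blocks of $n$ source symbols. Alice puts

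- $U=1$ if her first $m$ blocks lie in $\mathcal A_1$ and her last $m$ blocks lie in $\mathcal A_2$;
- $U=2$ if her first $m$ blocks lie in $\mathcal A_2$ and her last $m$ blocks lie in $\mathcal A_1$;
- $U=0$ otherwise.

Bob defines $V$ from $\mathcal B_1,\mathcal B_2$ in the same way. Each announces whether the value is $0$. If either value is $0$, both reset their values to $0$.

Eve sees $W=(Z',Z'',G)$, where $Z',Z''\in(\mathcal Z^n)^m$ are the two halves of her observation and $G$ is the pair of announcements. Repeating the protocol on fresh symbols produces i.i.d. copies of $(U,V,W)$. Thus (3) gives
$$
2mn\,S(X;Y\|Z)\ge H(U|W)-H(U|V). \tag{8}
$$

We have $U\ne V$ only when $(U,V)$ is $(1,2)$ or $(2,1)$, and each case has probability $(P_{12}P_{21})^m=\gamma^{2m}$. Since $V$ and $\mathbb 1[U\ne V]$ determine $U$, and $h(t)\le t\log(e/t)$,
$$
H(U|V)\le h(2\gamma^{2m})=O(m\gamma^{2m}). \tag{9}
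$$

To bound Eve's equivocation, note that
$$
\begin{aligned}
\mathbb P[U=V=1,\,Z'=z',\,Z''=z'']&=p_{11}^{\otimes m}(z')\,p_{22}^{\otimes m}(z''),\\
\mathbb P[U=V=2,\,Z'=z',\,Z''=z'']&=p_{22}^{\otimes m}(z')\,p_{11}^{\otimes m}(z'').
\end{aligned}
$$
If $z'$ and $z''$ lie in the same type class, both expressions equal $g(z')g(z'')$, where $g=(\sqrt{p_{11}p_{22}})^{\otimes m}$. Let $\mathcal E$ be the event that $U=V\ne0$ and that $Z',Z''$ lie in the same type class. Since $G$ is constant on $\mathcal E$, the variable $U$ is uniform on $\{1,2\}$ given $\mathcal E$ and $W$. Therefore
$$
H(U|W)\ge H(U|W,\mathbb 1_{\mathcal E})\ge\mathbb P[\mathcal E]=2\sum_{\mathcal T}\Big(\sum_{z\in\mathcal T}g(z)\Big)^2\ge\frac{2\beta^{2m}}{(m+1)^{|\mathcal Z|^n}}. \tag{10}
$$
Here $\mathcal T$ ranges over the type classes in $(\mathcal Z^n)^m$. The last step is the Cauchy–Schwarz inequality together with $\sum_z g(z)=\beta^m$.

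Because $n$ is fixed and $\beta>\gamma$, the bound (10) exceeds (9) for large $m$. By (8), $S(X;Y\|Z)>0$.

#### 2) (i) implies (iii)

Let $R>0$ be achievable and let $\delta>0$. There is an $(n,\delta)$ code with $H(K_A)\ge nR$ and $n\delta\ge1$: concatenate $t=\lceil1/\delta\rceil$ independent runs of a code with parameter $\delta/t$.

Put $W=(Z^n,\mathbf F)$ and $\ell=\lceil\log|\mathcal K|\rceil\ge nR$. Label the elements of $\mathcal K$ by distinct strings in $\{1,2\}^\ell$, and write $K_{A,r}$ and $K_{B,r}$ for the $r$th digits of the keys. By (1),
$$
\sum_{r=1}^{\ell}H(K_{A,r}|W)\ge H(K_A|W)\ge\log|\mathcal K|-2n\delta\ge\ell-3n\delta .
$$
So some $r$ satisfies $1-H(K_{A,r}|W)\le3\delta/R$. The left side is the relative entropy $D(p_{K_{A,r}W}\|u\cdot p_W)$, where $u$ is uniform on $\{1,2\}$.

By Pinsker's inequality, the pmf of $(K_{A,r},K_{A,r},W)$ is within total variation distance $\sqrt{3\delta/R}$ of $q\cdot p_W$. Replacing the second coordinate by $K_{B,r}$ changes this triple with probability at most $\delta$. Hence $\Delta(X;Y\|Z)\le\sqrt{3\delta/R}+\delta$. Letting $\delta\to0$ proves (iii).

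#### 3) (iv) implies (ii)

We assume that (ii) fails and show that $\Delta(X;Y\|Z)\ge1/3$. By (6), we have $\beta\le\gamma$ for disjoint sets at every length. The next lemma extends this from sets to functions. It is needed only because protocols may be randomized.

**Lemma 1.** If (ii) fails, then every quadruple satisfies $\beta\le\gamma$.

*Proof.* Call a quadruple *flat* if $a_i$ and $b_j$ are constant multiples of the indicators of non-empty sets $\mathcal A_i$ and $\mathcal B_j$, where each of the pairs $\mathcal A_1,\mathcal A_2$ and $\mathcal B_1,\mathcal B_2$ is either disjoint or equal. We first treat this case. The four constants multiply $\beta$ and $\gamma$ by the same factor, so we may take them to be $1$. If both pairs are disjoint, then $\beta\le\gamma$ by assumption. Otherwise $P_{11}P_{22}=P_{12}P_{21}$, and Cauchy–Schwarz gives $\beta\le\sqrt{P_{11}P_{22}}=\gamma$.

Now take any quadruple of length $n$. The quadruple $(a_1^{\otimes m},a_2^{\otimes m},b_1^{\otimes m},b_2^{\otimes m})$ of length $mn$ has the values $\beta^m$ and $\gamma^m$. Write each of its four functions as the sum of its restrictions to the type classes of $(\mathcal X^n)^m$ or $(\mathcal Y^n)^m$. Since $\sqrt{s+t}\le\sqrt s+\sqrt t$, the number $\beta^m$ is at most the sum of the $\beta$-values of all quadruples of restrictions.

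Each of these quadruples is flat. Its $\gamma$-value is at most $\gamma^m$, because restricting a function can only decrease $P_{12}$ and $P_{21}$. Thus
$$
\beta^m\le(m+1)^{2|\mathcal X|^n+2|\mathcal Y|^n}\,\gamma^m .
$$
Take $m$th roots and let $m\to\infty$. ∎

Consider any protocol with $\mathcal K=\{1,2\}$, and let $\delta$ be its distance (2). For a transcript $\mathbf f$, define
$$
a_i(x^n)=p_{K_A|X^n\mathbf F}(i|x^n,\mathbf f)\prod_{r\text{ odd}}p_{F_r|X^nF_{1:r-1}}(f_r|x^n,f_{1:r-1}).
$$
Define $b_j(y^n)$ likewise from Bob's key and the even rounds. For this quadruple,
$$
p_{ij}(z)=\mathbb P[K_A=i,\,K_B=j,\,Z^n=z,\,\mathbf F=\mathbf f],
$$
and Lemma 1 gives $\beta\le\gamma\le\frac12(P_{12}+P_{21})$.

Put $W=(Z^n,\mathbf F)$ and $\pi_i(w)=\mathbb P[K_A=K_B=i,\,W=w]$. Summing the last inequality over $\mathbf f$ yields
$$
\sum_w\sqrt{\pi_1(w)\pi_2(w)}\le\tfrac12\,\mathbb P[K_A\ne K_B]\le\tfrac{\delta}{2},
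$$
where the second step holds because the keys never differ under $q$. Finally, $\min\{s,c\}+\min\{t,c\}\le c+\min\{s,t\}\le c+\sqrt{st}$ for all $s,t,c\ge0$. Therefore
$$
1-\delta=\sum_w\sum_{i=1}^2\min\Big\{\pi_i(w),\tfrac12p_W(w)\Big\}\le\frac12+\sum_w\sqrt{\pi_1(w)\pi_2(w)}\le\frac12+\frac\delta2 .
$$
So $\delta\ge1/3$, and Theorem 1 is proved. ∎

### B. Proof of Corollary 1

If $X$ or $Y$ is binary, then $k\le2$ in (7), so $\epsilon_1=\epsilon_2$. If $p(x_1,y_1)=0$, choose $x_2$ and $y_2$ with $p(x_1,y_2)p(x_2,y_1)>0$. The resulting value (7) is $0$.

Suppose that $\epsilon>\epsilon_2$. For $k=1$ the value (7) is $1$, so $\epsilon_2$ is attained with $k=2$. For a minimizer, take $n=1$, $\mathcal A_i=\{x_i\}$, and $\mathcal B_j=\{y_{3-j}\}$. The term $z=\mathtt e$ gives
$$
\beta\ge\epsilon\sqrt{p(x_1,y_2)p(x_2,y_1)}>\sqrt{p(x_1,y_1)p(x_2,y_2)}=\gamma,
$$
and Theorem 1 applies.

Suppose that $\epsilon\le\epsilon_1$. If $\epsilon=0$, use (4) with $J=Z$. Otherwise $p$ has no zero entry. Form a directed graph on the disjoint union of $\mathcal X$ and $\mathcal Y$, with arcs $y\to x$ of length $\log p(x,y)$ and arcs $x\to y$ of length $-\log(\epsilon\,p(x,y))$.

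By (7), the condition $\epsilon\le\epsilon_1$ says that no simple cycle has negative length. The shortest-path distances $d$ from a fixed vertex are therefore finite, and the triangle inequality along each arc gives
$$
\epsilon\,p(x,y)\le2^{d(x)-d(y)}\le p(x,y).
$$
As in Maurer and Wolf [7], let Eve erase further symbols to obtain $J$, so that the pair $(x,y)$ is erased with total probability $2^{d(x)-d(y)}/p(x,y)\in[\epsilon,1]$. Given $J=\mathtt e$, the pmf of $(X,Y)$ is a product. Given any other value of $J$, the pair is constant. Thus $I(X;Y|J)=0$, and (4) completes the proof. ∎
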